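# Optimal approximation ratios for fault-tolerant virtual backbones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhang, Huang and Du asked whether a minimum $k$-connected $m$-fold dominating set can be approximated within $\ln\Delta+o(\ln\Delta)$ for general $k$, where $\Delta$ is the maximum degree. We prove this for all $m\ge k$, with an error term independent of $k$ and $m$. With vertex weights we obtain ratio $O(\log\Delta)$, improving $O(k\log n)$, and the optimal ratio $(1+o(1))\ln\Delta$ for every fixed $k$. In unit disk graphs we obtain an absolute constant for unit weights and $O(\log k)$ for arbitrary weights. The unweighted results rest on a structural theorem: in a $k$-connected graph, the number of vertices lying in cuts of size $k$ is at most five times the fractional $k$-tuple domination number.

## 1. Introduction

Let $G$ be a simple graph with vertex set $V$, $n$ vertices, maximum degree $\Delta$, and weights $w_v\ge0$. A *cut* is a vertex set whose deletion disconnects the graph. A graph is *$k$-connected* if it has more than $k$ vertices and no cut of size less than $k$. A set $C$ is *$m$-dominating* if every vertex outside $C$ has at least $m$ neighbors in $C$. It is a *$(k,m)$-CDS* if, in addition, $G[C]$ is $k$-connected.

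We seek a $(k,m)$-CDS of minimum weight, and write $\mathrm{opt}$ for that weight. As in most work on this problem, we assume $m\ge k\ge1$, except in Proposition 11(b). Both parameters are part of the input.

### Previous results

For unit weights, ratio $\ln\Delta+o(\ln\Delta)$ was known for $k\le3$. The case $k=3$ is due to Zhou, Zhang, Huang and Du [18], who asked about general $k$. To our knowledge, the best previous general bounds are those below.

| Setting | Previous ratio | This paper |
|---|---|---|
| Unit weights | $(2k-1)(2+\ln(\Delta+m-2))$ [16] | $(1+o(1))\ln\Delta$ |
| Arbitrary weights | $O(k\log n)$ [13] | $O(\log\Delta)$ |
| Unit disk graphs, unit weights | $\min\{\frac m{m-k+1},\sqrt k\}\cdot O(\log^2k)$ [13] | $O(1)$ |
| Unit disk graphs, arbitrary weights | $\min\{\frac{m^2}{(m-k+1)^2},k^{2/3}\}\cdot O(\log^2k)$ [13] | $O(\log k)$ |

For arbitrary weights and $k=1$, ratio $2H(\Delta+m-1)$ is known [17], where $H$ is the harmonic number. For $k=m=1$, Guha and Khuller obtained $(1.35+\varepsilon)\ln n$ [9]. The recent constant ratio of Belgi and Nutov [2] concerns a different problem, $k$-connected spanning subgraphs with edge costs.

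### New results

All algorithms run in polynomial time. Unless stated otherwise they are randomized, always return a feasible solution, and achieve their ratio in expectation. Constants in $O(\cdot)$ are absolute, and logarithms inside $O(\cdot)$ are taken to be at least 1.

**Theorem 1.** With unit weights, $(k,m)$-CDS has

- (a) a deterministic approximation of ratio $\ln\Delta+O(\sqrt{\log\Delta\,\log\log\Delta})$;
- (b) an approximation of ratio $\ln\Delta+O(\log k+\log\log\Delta)$.

**Theorem 2.** With arbitrary weights, $(k,m)$-CDS has approximations of ratio

- (a) $(1+\varepsilon)\ln\Delta+O_\varepsilon(k)$, for every $\varepsilon>0$;
- (b) $O(\log\Delta)$.

**Theorem 3.** In unit disk graphs, $(k,m)$-CDS has ratio $O(1)$ with unit weights and $O(\log k)$ with arbitrary weights.

Theorem 1 answers the question of [18] for all $m\ge k$. Theorem 2(a) improves the known leading constant even for $k=m=1$. Section 7 shows that the leading constant 1 is optimal, and that Theorem 2 fails for every $m<k$, under standard complexity assumptions.

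Call a vertex of a $k$-connected graph *critical* if it lies in a cut of size $k$. Write $N[v]$ for the closed neighborhood of $v$.

**Theorem 4.** Let $G$ be $k$-connected, and let $\mu:V\to[0,1]$ satisfy $\mu(N[v])\ge k$ for every $v$. Then
$$\sum_{v\text{ critical}}(1-\mu(v))\le4\mu(V).$$

In particular, a $k$-connected graph of minimum degree $d$ has at most $5kn/(d+1)$ critical vertices. Theorem 4 plays the role for vertices that Mader's theorem on critical edges [12] plays in the algorithm of Cheriyan and Thurimella [4].

## 2. Preliminaries

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and put $N[A]=A\cup N(A)$. For a function $c$ on vertices, write $c(A)=\sum_{v\in A}c(v)$. For $c\ge0$, two standard inequalities follow by checking the contribution of each vertex:
$$c(N(A\cap B))+c(N(A\cup B))\le c(N(A))+c(N(B)),\tag{1}$$
$$c(N(A\setminus N[B]))+c(N(B\setminus N[A]))\le c(N(A))+c(N(B)).\tag{2}$$

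A *separation* is a partition $(A,Z,B)$ of the vertex set with nonempty *sides* $A,B$ and no edge between $A$ and $B$. It is an *$\ell$-separation* if $|Z|=\ell$.

**Lemma 5.** Let $T$ be $k$-dominating, let $T\subseteq S$, and let $(A,Z,B)$ be a separation of $G[S]$ with $|Z\cap T|<k$. Then $(A\cap T,Z\cap T,B\cap T)$ is a separation of $G[T]$.

*Proof.* A vertex of $A\setminus T$ has a neighbor in $T\setminus Z$, and this neighbor lies in $A$. So $T$ meets $A$, and likewise $B$. ∎

Thus, if $G[T]$ is $\ell$-connected and $\ell\le k$, so is $G[S]$. If moreover $\ell<k$, every cut of $G[S]$ of size $\ell$ lies in $T$. Also, every $(k,m)$-CDS contains at least $k$ vertices of every cut of $G$.

A solution therefore exists exactly when $G$ is $k$-connected, which we assume. We also assume $m\le\Delta$, since otherwise $V$ is the only solution.

Let $x\in[0,1]^V$ minimize $\sum_v w_vx_v$ subject to
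$$\begin{aligned}
x(N[v])&\ge k&&(v\in V),\\
x(N(v)\setminus Q)&\ge(m-|Q|)(1-x_v)&&(v\in V,\ Q\subseteq N(v),\ |Q|<m),\\
x(Z)&\ge k&&(Z\text{ a cut of }G).
\end{aligned}$$
The second family consists of knapsack-cover inequalities, as in [3]. The constraints can be separated by sorting and by minimum cut computations. The optimal value, denoted $\mathrm{lp}$, is at most $\mathrm{opt}$.

If $G[S]$ has a cut $Z$ of size $k-D$ with $D\ge1$, then $Z\cup(V\setminus S)$ is a cut of $G$, so $x(V\setminus S)\ge D$. Since $x\le1$,
$$\text{there are $D$ vertices outside $S$, and the $D$ cheapest weigh at most }\mathrm{lp}.\tag{3}$$

**Lemma 6 (sampling).** Let $0<\varepsilon\le1/18$, $\eta=\varepsilon\ln(e/\varepsilon)$, and $t\ge\max\{2/\varepsilon,\ \ln\Delta/(1-\eta)\}$. Put each $v$ into $R$ independently with probability $p_v=\min\{1,tx_v\}$. Let $\xi_v=x_v/p_v$ for $v\in R$, and $\xi_v=0$ otherwise.

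- (i) If $x(W)\ge d>0$, then $\Pr[\xi(W)\le\varepsilon d]\le e^{-(1-\eta)td}$.
- (ii) $R$ can be extended to an $m$-dominating set at expected additional weight at most $2e\cdot\mathrm{lp}$.

*Proof.* The variable $t\xi_v$ is either Bernoulli with mean $tx_v$ or the constant $tx_v$. In both cases $\mathbb E\,\varepsilon^{t\xi_v}\le e^{-(1-\varepsilon)tx_v}$. Markov's inequality gives (i).

For (ii), vertices with $x_v\ge1/t$ lie in $R$. For any other $v$, let $Q=\{u\in N(v):x_u\ge1/t\}$, $W=N(v)\setminus Q$ and $j=m-|Q|$. We may assume $j\ge1$. Then $x(W)\ge d:=j(1-1/t)\ge j/2$.

If $v$ has fewer than $m$ neighbors in $R$, then $\xi(W)<j/t\le\varepsilon d$. By (i), this has probability at most $e/\Delta$. In that event add the $j$ cheapest vertices of $W$. They weigh at most $2\sum_{u\in N(v)}w_ux_u$, because $2x\le1$ on $W$ and $2x(W)\ge j$. Summing over $v$ proves (ii). ∎

## 3. Critical vertices: proof of Theorem 4

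Put $\bar\mu=1-\mu$ and $\delta(X)=\bar\mu(N(X))$. If $|N(X)|\le k$ and $a\in X$, then
$$\mu(N[a]\cap X)\ge k-\mu(N(X))\ge\delta(X).\tag{4}$$
By $k$-connectivity, $|N(X)|\ge k$ whenever $1\le|X|\le n-k$.

**Fragments.** Call $A$ a *fragment* if $1\le|A|\le(n-k)/2$ and $|N(A)|=k$. Every critical vertex lies in $N(A)$ for some fragment $A$: take a smallest component left by its cut. Two fragments have a union of size at most $n-k$. So if they meet, their intersection is a fragment by (1). This standard observation appears in [11].

List the fragments as $A_1,A_2,\dots$ in nondecreasing order of size. Define
$$O_j=A_j\cap\bigcup_{i<j}A_i,\qquad C_j=A_j\setminus O_j,\qquad S_j=N(A_j)\setminus N(O_j).$$
The set $O_j$ is a union of fragments strictly smaller than $A_j$. Hence a critical vertex $v$ belongs to $S_j$ for the first $j$ with $v\in N(A_j)$. Discard the indices with $C_j=\emptyset$, for which $S_j=\emptyset$.

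Put $c_j=\mu(C_j)$ and $s_j=\bar\mu(S_j)$. The sets $C_j$ are disjoint, so $\sum c_j\le\mu(V)$. It suffices to prove $\sum s_j\le4\mu(V)$.

Let $C'_j=C_j\cap N(O_j)$. We claim that
$$\bar\mu(C'_j)\ge s_j-c_j.\tag{5}$$
If $O_j=\emptyset$, then $s_j=\delta(A_j)\le c_j$ by (4). Otherwise $N(O_j)$ has at least $k$ vertices and lies in $C'_j\cup(N(A_j)\setminus S_j)$. Then $|C'_j|\ge|S_j|\ge s_j$, which gives (5).

**A forest.** Define $K_j$ recursively as the union of $A_j$ with those maximal sets among the earlier $K_i$ that meet $A_j$. Call the indices of these sets the *children* of $j$. Inductively, the maximal sets are disjoint, and $K_j$ is the disjoint union of $C_j$ and its children's sets.

We have $|N(K_j)|\le k$ by induction. Indeed, add the children's sets to $A_j$ one at a time. Each $K_i$ meets the current union in the nonempty set $A_j\cap K_i$, which has at least $k$ neighbors. By (1), the size of the neighborhood does not increase.

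Write $\delta_j=\delta(K_j)$. With $i$ ranging over the children of $j$,
$$C'_j\subseteq\bigcup_iN(K_i),\qquad N(K_j)\subseteq S_j\cup\Big(\bigcup_iN(K_i)\setminus C'_j\Big).$$
So (5) gives $\delta_j\le c_j+\sum_i\delta_i$.

For a child $i$ of $j$, put $d_i=\max\{0,\delta_i-\delta_j\}$. For a root, put $d_i=0$. Summing over the children of $j$,
$$\sum_id_i\le c_j+\sum_i\delta_i-\delta_j.$$
If all these $d_i$ vanish, this is the inequality just proved. Otherwise it holds even without the term $c_j$. Summing over $j$ and telescoping, we get
$$\sum_{\text{all }i}d_i\le\mu(V).\tag{6}$$

**Charging.** For $a\in C_j$ with $\bar\mu(a)>0$, let $I(a)$ be the set of proper descendants $i$ of $j$ with $a\in N(K_i)$. These have $\delta_i>0$. Define
$$\phi(a)=\sum_{i\in I(a)}\frac{c_i+d_i}{\delta_i},$$
and set $\phi=0$ at all other vertices. Since $\bar\mu(N(K_i))=\delta_i$, inequality (6) gives
$$\sum_a\bar\mu(a)\phi(a)\le\sum_i(c_i+d_i)\le2\mu(V).\tag{7}$$

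Suppose $s_j>c_j$, and take $a\in C_j$ with $\bar\mu(a)>0$. Let $M=\mu(N[a]\cap K_j)$. Applying (4) to $K_j$ and to $A_j$ gives $M\ge\max\{\delta_j,s_j\}$. Each neighbor of $a$ in $K_j\setminus C_j$ lies in some $C_i$ with $i\in I(a)$. Hence
$$\sum_{i\in I(a)}c_i\ge M-c_j.$$
Let $\Lambda$ be the maximum of $M$ and the numbers $\delta_i$ with $i\in I(a)$. If $i\in I(a)$, then the path from $i$ up to $j$, excluding $j$, lies in $I(a)$. The values $d$ on this path sum to at least $\delta_i-\delta_j\ge\delta_i-M$. Hence
$$\sum_{i\in I(a)}d_i\ge\Lambda-M.$$
Together these give $\phi(a)\ge(\Lambda-c_j)/\Lambda\ge1-c_j/s_j$. By (5),
$$\sum_{a\in C_j}\bar\mu(a)\phi(a)\ge\frac{(s_j-c_j)^2}{s_j}\ge s_j-2c_j.$$
The left side is also at least $s_j-2c_j$ when $s_j\le c_j$. Summing over $j$ and using (7) gives $\sum s_j\le4\mu(V)$. ∎

## 4. Unit weights

**Lemma 7.** Let $T$ be $m$-dominating. Let $\mu:V\to[0,1]$ vanish outside $T$ and satisfy $\mu(N[v])\ge k$ for all $v$. Then one can find a $(k,m)$-CDS of size at most $|T|+4\mu(V)$.

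*Proof.* Start with $C=V$. Delete vertices of $C\setminus T$ one at a time, as long as $G[C]$ stays $k$-connected. If the final set has $k+1$ vertices, the bound holds because $\mu(V)\ge k$. Otherwise every vertex of $C\setminus T$ is critical in $G[C]$. Theorem 4, applied to $G[C]$, gives $|C\setminus T|\le4\mu(V)$. ∎

*Proof of Theorem 1(a).* The LP implies $n\le(\Delta+1)\mathrm{lp}$. For bounded $\Delta$ we may therefore output $V$. For large $\Delta$, use Lemma 6 with
$$\varepsilon=(\ln\Delta\,\ln\ln\Delta)^{-1/2},\qquad t=\frac{\ln\Delta}{1-\eta}=\ln\Delta+O(1/\varepsilon).$$
Let $T\supseteq R$ be the resulting $m$-dominating set, and put $\mu(v)=\min\{1,\xi_v/\varepsilon\}$. Then $\mu(v)=1$ when $x_v\ge\varepsilon$, and $\mu(v)=\xi_v/\varepsilon$ otherwise. Also $\mathbb E\mu(V)\le\mathrm{lp}/\varepsilon$.

For a vertex $v$, let $W=\{u\in N[v]:x_u<\varepsilon\}$ and $d=k-|N[v]\setminus W|$. Then $x(W)\ge d$. The constraint $\mu(N[v])\ge k$ can fail only if $d\ge1$ and $\xi(W)<\varepsilon d$, which has probability at most $\Delta^{-d}$. In that event add $d$ vertices of $W$ to $T$ and raise their $\mu$-values to 1. The expected number of vertices used for this repair is at most $d\Delta^{-d}\le1/\Delta$.

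After all repairs,
$$\mathbb E\big[|T|+4\mu(V)\big]\le(t+2e+4/\varepsilon)\,\mathrm{lp}+5n/\Delta=(\ln\Delta+O(1/\varepsilon))\,\mathrm{lp}.$$
Now apply Lemma 7.

The random upper bound used here is a sum of terms, each depending on one coin or on the number of sampled vertices in a fixed set. Its conditional expectations are computable by dynamic programming, so the method of conditional expectations derandomizes the algorithm. ∎

*Proof of Theorem 3 for unit weights.* In unit disk graphs, a minimum $m$-dominating set can be approximated within an absolute constant [8]. Let $T_1$ be the set obtained. Finding a smallest $T_2$ with $|N[v]\cap T_2|\ge k$ for all $v$ is a multicover problem for disks, which also has an absolute constant ratio [1]. Every $(k,m)$-CDS is feasible for both problems. Apply Lemma 7 with $T=T_1\cup T_2$ and $\mu$ the indicator of $T_2$. ∎

## 5. Weights: raising connectivity by one

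We give one augmentation procedure and bound its cost by counting certain configurations, called pockets. Section 6 shows that buying a random sample leaves few disjoint pockets.

This section applies to $G$ and to its induced subgraphs, and uses only $0\le x\le1$ and $\sum w_vx_v\le\mathrm{lp}$. Assume the following.

- $0\le\ell<k$, and $G$ has no cut of size at most $\ell$.
- $S_0$ is $k$-dominating, $|S_0|>k$, and $G[S_0]$ is $\ell$-connected.
- A *root* $r\notin S_0$ is given, and $S=S_0\cup\{r\}$.

Fix $\sigma>0$. For $\theta>0$ put $V_\theta=\{v:w_v\le\theta\}$. A *$\theta$-pocket* is a pair $(X,P)$ with $\emptyset\ne X\subseteq P\subseteq V\setminus N[r]$ such that:

- **(P1)** $|N(X)\cap S|+x\big((N(X)\cap V_\theta)\setminus S\big)\le\ell+\sigma$.
- **(P2)** The *wall* $N(P)\cap\big(S\cup(N[X]\cap V_\theta)\big)$ has at most $\ell$ vertices.

Pockets are *disjoint* if their sets $P$ are disjoint. Let $\Theta=\{4^j:j\in\mathbb Z\}$.

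**Lemma 8.** One can find $S^+\supseteq S$ such that $G[S^+]$ is $(\ell+1)$-connected and
$$w(S^+\setminus S)\le\int_0^\infty|\mathcal C_\theta|\,d\theta+48\sum_{\theta\in\Theta}\theta\,|\mathcal P_\theta|+\frac{72\,\mathrm{lp}}\sigma.$$
Here each $\mathcal C_\theta$ and each $\mathcal P_\theta$ is a family of disjoint $\theta$-pockets. Pockets in $\mathcal C_\theta$ have $X=P$. No edge joins the sets $X$ of two pockets in $\mathcal P_\theta$.

We will use the lemma in the following form. If all these families have expected size at most $\gamma\,x(V\setminus V_\theta)$, then
$$\mathbb E\,w(S^+\setminus S)=O(\gamma+1/\sigma)\,\mathrm{lp}.\tag{8}$$

*Proof.*

**Step 1: buy a neighbor of each core.** This step is a form of Nutov's inflation [13]. A *core* is a minimal nonempty $A\subseteq S\setminus N[r]$ with $|N(A)\cap S|=\ell$. Cores are disjoint by (1), and can be found by maximum flow computations.

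Every core $A$ has a neighbor outside $S$. Buy a cheapest one, $v_A$, and let $S'$ be the enlarged set. If $w(v_A)>\theta$, then $(A,A)$ is a $\theta$-pocket. Let $\mathcal C_\theta$ consist of these pockets. The weight bought is at most $\int|\mathcal C_\theta|\,d\theta$.

Call the vertices of $S'\setminus S_0$ *new*. By Lemma 5, an $\ell$-separation $(A,Z,B)$ of $G[S']$ has no new vertex in $Z$. Both its sides contain a new vertex. Indeed, one side contains $r$, while the other contains a core and hence that core's purchased neighbor.

Since $G[S']$ is $\ell$-connected, every vertex of $Z$ has neighbors in both sides. Consequently, for two such separations, $A\subseteq A'$ if and only if $B'\subseteq B$.

**Step 2: buy links.** Put $U=V\setminus S'$. A *link* is a pair $a,b\in S'$ joined by a path with interior in $U$. Its cost $c(ab)$ is the least weight of such an interior. A link *covers* a separation if its ends lie on opposite sides.

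Every $\ell$-separation of $G[S']$ is covered by some link. By Lemma 5, buying the paths of links that cover them all gives an $(\ell+1)$-connected graph. Let $\lambda$ be the value of the fractional relaxation of this covering problem.

We use the following theorem of Frank [7]. Consider a family of pairs $(A,A^+)$ with $\emptyset\ne A\subseteq A^+$, closed under componentwise intersection and union whenever the first components meet. An arc covers such a pair if it goes from $A$ to the complement of $A^+$. Then the polyhedron of fractional arc covers of the family is integral.

By (1), the pairs $(A,A\cup Z)$ from $\ell$-separations with $r\in B$ form such a family. Replacing each link by two arcs therefore gives an integral cover of cost at most $2\lambda$. We can find it in polynomial time, since a violated constraint is found by a minimum cut computation with large equal vertex capacities. Buy the corresponding paths to obtain $S^+$. It remains to bound $\lambda$.

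**Step 3: a nested dual solution.** By LP duality there are weights $y\ge0$ on the $\ell$-separations, of total $\lambda$, such that each link $ab$ covers weight at most $c(ab)$. Choose such weights minimizing $\sum y_{(A,Z,B)}|A||B|$.

Take two separations in the support. New vertices meet all four sides and avoid both cuts. So, after renaming sides, both $A\cap A'$ and $B\cap B'$ are nonempty. The pairs
$$(A\cap A',\,B\cup B')\quad\text{and}\quad(A\cup A',\,B\cap B')$$
are then the sides of two separations whose cuts have total size $2\ell$. Both are therefore $\ell$-separations.

No pair of vertices is separated more often by these two than by the original two. If $a\in A\setminus A'$ and $b\in B\setminus B'$ exist, that pair is separated less often. Shifting weight to the two new separations would then contradict the choice of $y$. Hence $A\subseteq A'$ or $B\subseteq B'$.

Now name the sides so that $r\in B$, and identify each separation in the support with its side $A$. We have shown that any two members are either comparable under inclusion, or satisfy $A\subseteq B'$ and $A'\subseteq B$.

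Let $\alpha(A)$ be the largest $y$-weight of a chain of members properly contained in $A$. Say that $A$ is *alive* during $[\alpha(A),\alpha(A)+y_A)$, and let $\nu(s)$ count the members alive at time $s$. Members alive at the same time are incomparable.

If $A$ is alive at time $s_0$, a heaviest chain below it gives increasing members $A_s$, for $0\le s\le s_0$, with $A_s$ alive at time $s$ and $A_{s_0}=A$. So $\nu$ is nonincreasing, and
$$\lambda=\int_0^\infty\nu(s)\,ds\le24\sum_{\theta\in\Theta}\theta\,\nu(8\theta).\tag{9}$$
Write $(A_s,Z_s,B_s)$ for the separations of such a chain. Dual feasibility gives
$$c(ab)\ge s'-s\quad\text{for every link with }a\in A_s,\ b\in B_{s'},\ s\le s'.\tag{10}$$

**Step 4: chains paid for by the LP.** A *port* of $v\in U$ is a vertex of $S'$ adjacent to $v$, or adjacent to a neighbor $u\in U$ of $v$ with $w_u\le w_v$. Any two ports of $v$ form a link of cost at most $3w_v$.

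Consider a pair $(A,\theta)$ with $\theta\in\Theta$ and $A$ alive at time $8\theta$. Let $(A,Z,B)$ be its separation, and fix its chain. For $s\in[2\theta,4\theta]$, let $W_s$ be the set of vertices in $U\cap V_\theta$ with ports in both $A_s$ and $B_s$. The pair *uses* the vertices of these sets. Call the pair *paid* if $x(W_s)>\sigma$ for all $s\in[2\theta,4\theta]$.

By (10), the times at which a given $v$ belongs to $W_s$ lie in an interval of length $3w_v$. Integrating over $s$, a paid pair satisfies
$$2\theta\sigma\le3\sum_{v\text{ used}}w_vx_v.$$

We claim that no vertex is used by two pairs. By (10), a vertex used by $(A,\theta)$ has no port in $B$. Suppose it is also used by a different pair $(A',\theta')$ with $\theta'\ge\theta$, at time $s'$.

- If $\theta'=\theta$, then $A'_{s'}\subseteq A'\subseteq B$.
- If $\theta'\ge4\theta$, then $s'\ge8\theta$, so $A'_{s'}$ is not properly contained in $A$. Hence $A'_{s'}\subseteq B$ or $B'_{s'}\subseteq B$.

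In each case the vertex has a port in $B$, a contradiction. Thus the sum of $\theta$ over all paid pairs is at most $3\,\mathrm{lp}/(2\sigma)$.

**Step 5: the other chains give pockets.** For an unpaid pair $(A,\theta)$, choose $s\in[2\theta,4\theta]$ with $x(W_s)\le\sigma$. Put
$$X=A_s\cup\big((N(A_s)\cap U\cap V_\theta)\setminus W_s\big),\qquad P=V\setminus N[B].$$

No vertex of $X$ has a neighbor in $B_s$, so $N(X)\cap S'\subseteq Z_s$. Suppose $v\in N(X)\cap U\cap V_\theta$ is not in $W_s$. Then $v$ has no neighbor in $A_s$, so it has a neighbor $u\in X\cap U$. As $v$ has more than $\ell$ neighbors in $S'$, it has one in $B_s$. The heavier of $u,v$ now belongs to $W_s$, a contradiction. This proves (P1).

Each vertex of $N[X]\cap U\cap V_\theta$ is joined to $A_s$ directly or through one other vertex of $U\cap V_\theta$. By (10) it has no neighbor in $B$, so it lies in $P$. Also $A\subseteq P$ and $N[P]\cap B=\emptyset$. Hence $X\subseteq P\subseteq V\setminus N[r]$, and the wall lies in $Z$. This proves (P2).

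Let $\mathcal P_\theta$ consist of these pockets. A vertex of $P\cap U$ has a neighbor in $A$, so $P\cup Z\subseteq N[A]$. For another member $A'$ alive at time $8\theta$, we have $N[A]\subseteq N[B']=V\setminus P'$. So the pockets are disjoint. Moreover,
$$N[X]\cap(S'\cup V_\theta)\subseteq P\cup Z\quad\text{and}\quad X'\subseteq P'\cap(S'\cup V_\theta),$$
so no edge joins $X$ to $X'$.

Finally, (9) and Step 4 give $2\lambda\le48\sum_\theta\theta|\mathcal P_\theta|+72\,\mathrm{lp}/\sigma$. ∎

## 6. Counting pockets

There may be exponentially many pockets, and they depend on the sample, so a union bound does not apply. We instead associate with each vertex a distribution of test sets that is independent of the sample. These distributions are used only in the analysis.

### 6.1 Extreme sets

Fix $\theta$ and a set $T\subseteq S$ that is chosen before sampling. Put
$$L=V_\theta\setminus T,\qquad Y=V\setminus(T\cup L),\qquad g(X)=|N(X)\cap T|+x(N(X)\cap L).$$
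Note that $x(N(X))\le g(X)+x(N(X)\cap Y)$.

Borrowing a notion from edge-connectivity augmentation [14], call a nonempty set $J$ *extreme* if every nonempty proper subset has larger $g$-value. We need four facts.

**(E1)** For every pocket $(X,P)$, some extreme $J'\subseteq X$ has $g(J')\le\ell+\sigma$.

Indeed, (P1) gives $g(X)\le\ell+\sigma$. Take a minimal minimizer of $g$ among the nonempty subsets of $X$.

**(E2)** An extreme set with at least two vertices avoids $Y$.

Deleting a vertex of $Y$ from a set cannot increase $g$.

**(E3)** If extreme sets $J,J'$ meet, then $J\subseteq N[J']$ or $J'\subseteq N[J]$.

Otherwise $J\setminus N[J']$ and $J'\setminus N[J]$ are nonempty proper subsets of $J$ and $J'$, contradicting (2). In particular, if $J,J'$ are drawn independently from one distribution on extreme sets containing a fixed vertex, then $\Pr[J\subseteq N[J']]\ge1/2$.

**(E4)** Let $(X,P)$ be a pocket with wall $Z$, and let $J'\subseteq X$. If an extreme set $J\subseteq N[J']$ meets $J'$, then $J\setminus P\subseteq Z$.

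A vertex of $J\setminus P$ lies in $N(P)\cap N[X]$. If such a vertex exists, then $|J|\ge2$, so by (E2) it lies in $T\cup L$.

### 6.2 The optimal constant: proof of Theorem 2(a)

Let $\varepsilon\le1/18$ and $\beta=\varepsilon^{2k}/4$. Use Lemma 6 with
$$t=\frac{\ln(\Delta/\beta)}{(1-\eta)(1-9\varepsilon)}+\frac{4k}{\varepsilon}.$$
Buy $R$, extend it to an $m$-dominating set, and add the $k+1$ cheapest vertices of $G$. The expected weight is at most $(t+O(1))\,\mathrm{opt}$.

Then apply Lemma 8 for $\ell=0,1,\dots$ until the set induces a $k$-connected graph. Each time, use $\sigma=\varepsilon$ and take a cheapest unbought vertex as the root. By (3), each root weighs at most $\mathrm{lp}$.

For the analysis, take $T=\{v:x_v\ge1/t\}$ and fix $\theta$. For a vertex $u$, let $\mathcal J_u$ be the family of extreme sets $J\ni u$ with $N[J]\ne V$ and $g(J)\le k-1+\varepsilon$. The cut constraints give $x(N(J)\cap Y)\ge1-\varepsilon$ for these sets.

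A *challenge* at $u$ is a pair $(J',Z)$ with $J'\in\mathcal J_u$, $|Z|\le k$ and $Z\cap J'=\emptyset$. A set $\Gamma\subseteq Y$ *answers* it if:

- $x(\Gamma)\ge1-9\varepsilon$; and
- for some $J\in\mathcal J_u$ with $J\subseteq N[J']$, every vertex of $\Gamma$ has a neighbor in $J\setminus Z$.

**Claim.** If $\mathcal J_u\ne\emptyset$, some distribution $\pi_u$ on sets $\Gamma$ answers every challenge at $u$ with probability at least $\beta$.

*Proof.* By the minimax theorem, it suffices to answer a random challenge from a known distribution. As in proofs of sunflower lemmas, take a maximal set $Z_0$ with $\Pr[Z_0\subseteq Z]\ge\varepsilon^{|Z_0|}$. Condition on the event $Z_0\subseteq Z$, whose probability is at least $\varepsilon^k$. By maximality, each vertex outside $Z_0$ now lies in $Z$ with probability at most $\varepsilon$.

Let $J$ be the first component of an independent challenge from the conditional distribution. Then $J\cap Z_0=\emptyset$. Form $\Omega\subseteq J$ by including each vertex independently with probability $\varepsilon$. Respond with the set $\Gamma$ of vertices in $N(J)\cap Y$ that have a neighbor in $J\setminus\Omega$.

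Define $\Gamma^*$ in the same way using $J\setminus(\Omega\cup Z)$. Given $J$, each vertex of $N(J)\cap Y$ is missing from $\Gamma^*$ with probability at most $2\varepsilon$. By Markov's inequality, with probability at least $3/4$,
$$x(\Gamma^*)\ge(1-8\varepsilon)(1-\varepsilon)\ge1-9\varepsilon.$$
By (E3), this inequality and $J\subseteq N[J']$ hold together with probability at least $1/4$.

Both events are determined by $J,J',Z$ and $\Omega\setminus Z$. Given these data, $J\cap Z\subseteq\Omega$ has probability at least $\varepsilon^k$, and then $\Gamma=\Gamma^*$. The total success probability is at least $\varepsilon^{2k}/4$. ∎

Call $\Gamma\subseteq Y$ *unlucky* if $x(\Gamma)\ge1-9\varepsilon$ but $|\Gamma\cap R|\le\varepsilon t/2$. By Lemma 6(i), a fixed set is unlucky with probability at most $\beta/\Delta$. Call $u$ *bad* if $\mathcal J_u\neq\emptyset$ and the unlucky sets have $\pi_u$-measure at least $\beta$. By Markov's inequality, $\Pr[u\text{ is bad}]\le1/\Delta$.

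Put $b(u)=x(N(u)\cap Y)$, so that $b(V)\le\Delta\,x(Y)$. Consider a pocket $(X,P)$ with wall $Z$, in any of the augmentations. Take $J'$ from (E1).

- If all vertices of $J'$ are bad, then the bad vertices of $P$ have $b$-weight at least $1-\varepsilon\ge1/2$.
- Otherwise choose $u\in J'$ that is not bad. Some $\Gamma$ that is not unlucky answers $(J',Z)$. By (E4), $\Gamma\subseteq N[P]$. Since $R\subseteq S$, we get $\Gamma\cap R\subseteq P\cup Z$. Thus $|P\cap R\cap Y|\ge\varepsilon t/2-k\ge\varepsilon t/4$.

Any family of disjoint pockets therefore has size at most
$$\frac{4|R\cap Y|}{\varepsilon t}+2\,b(\{u:u\text{ is bad}\}).$$
The expectation of this bound is at most $(4/\varepsilon+2)\,x(Y)$. By (8), the at most $k$ augmentations cost $O(k/\varepsilon)\,\mathrm{lp}$ in expectation. The ratio is $t+O(k/\varepsilon)$. Since $\eta\to0$ as $\varepsilon\to0$, rescaling $\varepsilon$ proves Theorem 2(a). ∎

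### 6.3 Removing the dependence on $k$: proof of Theorem 2(b)

Let $T_0$ consist of an $m$-dominating set together with the $k+1$ cheapest vertices. The greedy algorithm for submodular cover [15] has ratio $1+\ln(\Delta+m)$ for $m$-domination. So we can ensure $w(T_0)\le(\ln\Delta+O(1))\,\mathrm{opt}$.

The algorithm has a parameter $q\ge1$ and proceeds in phases, starting from $T_0$.

**One phase.** Let $T$ be the current set. Stop if $G[T]$ is $k$-connected. Otherwise let its connectivity be $k-D$, and put
$$\sigma=D/16,\qquad h=\lceil\sigma\rceil,\qquad t=8\Big(1+\frac{\ln q}D\Big).$$

1. Reserve the $h$ cheapest vertices $r_1,\dots,r_h$ outside $T$. By (3), they weigh at most $\mathrm{lp}$.
2. Put each $v\notin T$ into $R$ independently with probability $1-e^{-tx_v}$. Buy $R\setminus\{r_1,\dots,r_h\}$.
3. For $i=1,\dots,h$, apply Lemma 8 in $G_i=G-\{r_{i+1},\dots,r_h\}$, with root $r_i$ and $\ell=k-D+i-1$.

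Fix $i$ and $\theta$. We work in $G_i$, with $r=r_i$ and the notation of Section 6.1. All sampled vertices of $G_i$ lie in $S$, and $\ell\le k-D+\sigma$. Every cut of $G_i$ has $x$-weight at least $k-\sigma>\ell$, so Lemma 8 applies. Together with Lemma 5, this gives, for every nonempty $X$ avoiding $N[r]$,
$$x(N(X))\ge k-\sigma,\qquad|N(X)\cap T|\ge k-D.\tag{11}$$

Call such a set $X$ *weak* if $g(X)\le k-D+2\sigma$. By (11), weak sets satisfy
$$x(N(X)\cap L)\le2\sigma,\qquad x(N(X)\cap Y)\ge D-3\sigma\ge D/4.\tag{12}$$
The set $X$ of a pocket is weak, and so is the set supplied by (E1).

**Lemma 9.** Fix $T\subseteq F\subseteq T\cup L$ and $u\in J\subseteq F\setminus N[r]$, with $x((N(J)\cap L)\setminus F)\le2\sigma$. With probability at least $1-1/q$, every $W$ with $u\in W\subseteq J$ satisfies
$$|N(W)\cap(F\cup(R\cap Y))|\ge k-D/2.\tag{13}$$

*Proof.* Generate $R$ by independent exponential clocks of rates $x_v$, run until time $t$. Let $R'$ be the set of vertices of $Y$ whose clocks have rung so far. Put
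$$\rho=\min_{u\in W\subseteq J}|N(W)\cap(F\cup R')|.$$
Initially $\rho\ge k-D$ by (11). By (1), some minimizer $W$ is contained in all other minimizers. While $\rho<k-D/2$,
$$x\big((N(W)\cap Y)\setminus R'\big)\ge k-\sigma-\rho-2\sigma\ge D/4.$$
Every vertex counted on the left is a neighbor of every minimizer. When its clock rings, $\rho$ increases by one.

So $\rho$ increases at rate at least $D/4$ until it reaches $k-D/2$. The failure probability is at most
$$\Pr[\mathrm{Poisson}(tD/4)<D]\le e^{D-(1-1/e)tD/4}\le e^{D-tD/8}=1/q.\qquad∎$$

**Lemma 10.** Let $b\ge0$ be a function on vertices, independent of $R$, with $b(J)\ge D/4$ for every weak set $J$. The expected maximum number of disjoint $\theta$-pockets is at most
$$\frac4D\Big(t\,x(Y)+\frac{2b(V)}q\Big).$$

*Proof.* Let $\mathcal J_u$ now be the family of weak extreme sets containing $u$. These sets avoid $Y$, by (E2) and because $g(\{v\})\ge k$ for $v\notin T$.

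If $\mathcal J_u\ne\emptyset$, then (E3) and the minimax theorem give a distribution $\pi_u$ on $\mathcal J_u$ such that
$$\Pr_{J\sim\pi_u}\big[J\subseteq N[J']\big]\ge1/2\quad\text{for every }J'\in\mathcal J_u.$$
By (12), Lemma 9 applies to each $J\in\mathcal J_u$ with $F=T\cup J$. Call $u$ *bad* if its conclusion fails for a family of sets $J$ of $\pi_u$-measure at least $1/2$. This has probability at most $2/q$.

Let $(X,P)$ be a pocket with wall $Z$, and take $J'$ from (E1). If all vertices of $J'$ are bad, then the bad vertices of $P$ have $b$-weight at least $D/4$.

Otherwise choose $u\in J'$ that is not bad. Some $J\in\mathcal J_u$ with $J\subseteq N[J']$ satisfies the conclusion of Lemma 9. Put $W=J\cap P$. The vertices counted in (13) are of three kinds.

- *Vertices of $T$.* By (1), and (11) applied to $J\cup P$, their number is at most
$$|N(P)\cap T|+|N(J)\cap T|-(k-D)\le|Z\cap T|+2\sigma.$$
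- *Vertices of $J\cap L$.* These lie in $J\setminus P$, and hence in $Z\cap L$ by (E4).
- *Vertices of $R\cap Y$.* These lie in $P$ or in $Z\cap Y$.

Therefore $k-D/2\le\ell+2\sigma+|P\cap R\cap Y|$, which gives $|P\cap R\cap Y|\ge D/4$.

Sum over disjoint pockets and take expectations, using $\mathbb E|R\cap Y|\le t\,x(Y)$. ∎

To prove Theorem 2(b), take $q=\Delta$ and $b(u)=x(N(u)\cap Y)$. This choice is valid by (12), and $b(V)\le\Delta\,x(Y)$. By Lemma 10 and (8), each augmentation has expected cost $O(t/D)\,\mathrm{lp}$. Hence, conditional on the past, a phase has expected cost $O(t)\,\mathrm{lp}$.

Each phase replaces $D$ by a number at most $15D/16$. Consequently, in every run,
$$\sum_{\text{phases}}t=O(\log k+\log q).\tag{14}$$
Since $k\le\Delta$, the total expected weight is $O(\log\Delta)\,\mathrm{opt}$. ∎

### 6.4 Two other choices of $q$

*Proof of Theorem 1(b).* We may assume $\Delta\ge3$. Run the algorithm of Section 6.3 with $q=k\ln\Delta$.

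Every weak set meets $T_0$ by Lemma 5. So in Lemma 10 we may take $b=k$ on $T_0$ and $b=0$ elsewhere. Then $b(V)/q=O(\mathrm{opt})$.

With unit weights, $Y$ is empty for $\theta\ge1$, so by (12) there are no such pockets. Lemmas 8 and 10 now bound the expected cost of each augmentation by $O(t/D)\,\mathrm{opt}$. By (14), the phases add $O(\log k+\log\log\Delta)\,\mathrm{opt}$ vertices to $T_0$ in expectation. ∎

*Proof of Theorem 3 for arbitrary weights.* Obtain $T_0$ of weight $O(\mathrm{opt})$ from Fukunaga's constant approximation for weighted $m$-domination [8]. Run the phases with $q=k$. By (8) and (14), it suffices to bound the expected sizes of $\mathcal P_\theta$ and $\mathcal C_\theta$ by $O(t/D)\,x(Y)$. We use the fact that every neighborhood in a unit disk graph is a union of six cliques.

The sets $X$ in $\mathcal P_\theta$ are disjoint and pairwise nonadjacent, so each vertex is adjacent to at most six of them. By (12), $|\mathcal P_\theta|\le24\,x(Y)/D$.

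For $\mathcal C_\theta$, apply Lemma 9 with $F=T\cup L$ and $J=F\setminus N[r]$. Call $u\in J$ *bad* if the conclusion fails. This has probability at most $1/k$.

For each $v\in Y$, cover $N(v)\setminus Y$ by six cliques. From each clique $K$, let $v$ mark $\min\{k,|K|\}$ vertices. Let $b(u)$ be the total $x$-weight of the vertices that mark $u$. Then $b(V)\le6k\,x(Y)$.

Let $(A,A)\in\mathcal C_\theta$ have wall $Z$, and put $W=A\setminus Y$. This set is nonempty by Lemma 5, and $N(W)\setminus Y\subseteq Z$. In particular $W$ is weak.

A clique outside $Y$ that meets $W$ has fewer than $k$ vertices outside $W$. So every vertex of $N(W)\cap Y$ marks a vertex of $W$, and $b(W)\ge D/4$ by (12).

If some vertex of $W$ is not bad, then (13) gives $k-D/2\le\ell+|A\cap R\cap Y|$, so $|A\cap R\cap Y|\ge D/4$. Otherwise the bad vertices of $A$ have $b$-weight at least $D/4$. Hence $\mathbb E|\mathcal C_\theta|\le\frac4D(t+6)\,x(Y)$. ∎

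## 7. Lower bounds and remaining questions

The following reductions are routine. They show in what sense Theorems 1 and 2 are optimal.

**Proposition 11.** Fix $k,m\ge1$ and $\varepsilon>0$.

- (a) If $m\ge k$, ratio $(1-\varepsilon)\ln\Delta$ is NP-hard, even with unit weights.
- (b) If $m<k$, the weighted problem has no $O(\log^{2-\varepsilon}n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$.

*Proof.* (a) Dominating Set on $p$-vertex graphs is NP-hard to approximate within $(1-\varepsilon)\ln p$, by [6] and the reduction in [5]. Given such a graph $H$, take a clique $K$ of size $m+1$ and two vertices $u',u''$ for each $u\in V(H)$. Join each $u'$ to all of $K$. Join each $u''$ to $m-1$ vertices of $K$ and to all $v'$ with $v\in N_H[u]$.

A dominating set $Q$ of $H$ gives the $(k,m)$-CDS $K\cup\{u':u\in Q\}$. Conversely, if $C$ is a $(k,m)$-CDS, then $\{u:u'\in C\text{ or }u''\in C\}$ dominates $H$. The maximum degree is at most $2p+m$. The additive term $m+1$ is negligible, because instances with bounded domination number can be solved exactly.

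(b) Group Steiner Tree has this hardness even on trees [10]. Subdivide the edges to obtain vertex weights, treat the root as a singleton group, and attach a leaf of weight zero to the root. Add a clique of $k-1$ hubs of weight zero, each adjacent to all tree vertices. For each group, add a vertex of prohibitively large weight, adjacent to the group's members and to $m-1$ hubs.

In a solution that avoids the prohibitive vertices, deleting the hubs leaves a subtree meeting every group. Conversely, any such subtree with at least two vertices, together with the hubs, is $k$-connected. It is $m$-dominating because $m\le k-1$. The weights agree. ∎

Three questions are not settled here:

1. the approximability with unit weights when $m<k$;
2. whether the weighted ratio can be $(1+o(1))\ln\Delta$ uniformly in $k$;
3. whether weighted unit disk graphs admit a constant ratio independent of $k$.
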